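\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\II}{\mathbf{I}}
\newcommand{\ip}[1]{\lfloor #1 \rfloor}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Multiplicative functions along Beatty sequences]{Odd order correlations and multiplicative rigidity along Beatty sequences}
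\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that logarithmically averaged correlations of odd order of the Liouville function vanish along arbitrary Beatty sequences, which proves a conjecture of Ter\"av\"ainen and Walker in every odd order. In even orders we obtain a saving that does not depend on the slopes. We also settle the problem of K\'atai and Phong on the ratios $\ip{\alpha n}/n$: for every irrational $\alpha>0$ they generate the group of positive rationals.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Background}
A Beatty sequence is a sequence of the form $(\ip{\alpha n+\beta})_n$, with slope $\alpha>0$ and $\beta\in\RR$. One expects that the prime factorisations of the terms of several Beatty sequences have little to do with one another. For the Liouville function $\lambda$ this expectation takes the form
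\begin{equation}\label{eq:chowla}
	\lim_{X\to\infty}\frac{1}{\log X}\sum_{n\le X}\frac1n\prod_{j=1}^k\lambda(\ip{\alpha_jn+\beta_j})=0.
\end{equation}
For non-proportional linear forms with integer coefficients, \eqref{eq:chowla} is the logarithmically averaged Chowla conjecture. It was proved for $k=2$ by Tao \cite{Tao} and for odd $k$ by Tao and Ter\"av\"ainen \cite{TT-structure,TT-odd}. For $k=2$ the logarithmic weight has recently been removed \cite{OpenAI}.

Frantzikinakis \cite{Fr} asked for a proof of \eqref{eq:chowla} when $\beta_j=0$ and $1,\alpha_1,\dots,\alpha_k$ are linearly independent over $\QQ$. Ter\"av\"ainen and Walker \cite[remarks after Conj.\ 1.1]{TW} conjectured more: linear relations between the slopes should be harmless, as long as the ratios $\alpha_i/\alpha_j$ ($i\neq j$) are irrational. They proved this for $k=2$ (see also \cite{CHRST}). For $k\ge3$ they showed that the averages in \eqref{eq:chowla} stay away from $\pm1$ under a condition on the relations between the slopes \cite[Thm.\ 1.6]{TW}, and they singled out $(\sqrt2,\sqrt2+1,\sqrt3,\sqrt3+1)$ as a tuple for which their method does not give even this.

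A related line of work concerns exact multiplicative relations. K\'atai and Phong \cite{KP1} proved that the numbers $\ip{\sqrt2n}/n$ generate the multiplicative group $\QQ_{>0}$, and that a completely additive function $g$ for which $g(\ip{\sqrt2n})-g(n)$ converges is a multiple of the logarithm. They later obtained an analogue for multiplicative functions and logarithmic averages \cite{KP5}. The conjecture arising from this series of papers is that $\sqrt2$ can be replaced by any positive irrational number.

\subsection{New results}
Our first theorem places no restriction on the slopes. It contains the conjecture of Ter\"av\"ainen and Walker for all odd $k$, and it extends the theorem of Tao and Ter\"av\"ainen from integer to real coefficients.

\begin{alphatheorem}\label{thm:odd}
	Let $k$ be odd. Then \eqref{eq:chowla} holds for all $\alpha_1,\dots,\alpha_k>0$ and all $\beta_1,\dots,\beta_k\in\RR$.
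\end{alphatheorem}

For even $k$ we do not prove the conjecture. We do obtain cancellation for every tuple to which it applies, including the one mentioned above.

\begin{alphatheorem}\label{thm:even}
	Let $k\ge2$, $\alpha_1,\dots,\alpha_k>0$ and $\beta_1,\dots,\beta_k\in\RR$. Suppose that $\alpha_1/\alpha_j$ is irrational for $2\le j\le k$. Then
	\[
		\limsup_{X\to\infty}\Bigl|\frac{1}{\log X}\sum_{n\le X}\frac1n\prod_{j=1}^k\lambda(\ip{\alpha_jn+\beta_j})\Bigr|\le1-\frac{1}{k4^{k-1}}.
	\]
	Moreover, the product takes each of the values $\pm1$ on a set of positive lower natural density.
\end{alphatheorem}

\begin{corollary}\label{cor:patterns}
	Suppose that all ratios $\alpha_i/\alpha_j$ $(i\ne j)$ are irrational. If $k=3$, then the vector $(\lambda(\ip{\alpha_jn+\beta_j}))_{j=1}^k$ takes each value in $\{\pm1\}^k$ with logarithmic density $1/8$. If $k=4$, it takes each value with lower logarithmic density at least $2^{-12}$.
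\end{corollary}
\begin{proof}
	Expand the product $\prod_j\frac12(1\pm\lambda(\ip{\alpha_jn+\beta_j}))$. The terms of order $1$ and $3$ have logarithmic mean zero by Theorem \ref{thm:odd}, and those of order $2$ by \cite[Thm.\ 1.2(2)]{TW}. Theorem \ref{thm:even} bounds the term of order $4$.
\end{proof}

\begin{example}
	Let $\varphi$ be the golden ratio. Although $\ip{\varphi^2n}=n+\ip{\varphi n}$, the signs $\lambda(n)$, $\lambda(\ip{\varphi n})$ and $\lambda(\ip{\varphi^2n})$ are independent with respect to logarithmic density.
\end{example}

We turn to the problem of K\'atai and Phong. The case $k=1$, $\alpha_1=\sqrt2$, $\beta_1=0$ of the next theorem is the main result of \cite{KP5}. We write $S^1$ for the unit circle in $\CC$.

\begin{alphatheorem}\label{thm:rigid}
	Let $\alpha_1,\dots,\alpha_k>0$ be such that $1,\alpha_1,\dots,\alpha_k$ are linearly independent over $\QQ$, and let $\beta_1,\dots,\beta_k\in\RR$. Let $f_0,\dots,f_k\colon\NN\to S^1$ be completely multiplicative, and suppose that for some $C\in\CC$ we have
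	\[
		\sum_{n\le X}\frac1n\Bigl|f_0(n)\prod_{j=1}^kf_j(\ip{\alpha_jn+\beta_j})-C\Bigr|=o(\log X).
	\]
	Then there are real numbers $t_0,\dots,t_k$ with sum zero such that $f_j(n)=n^{it_j}$ for all $j$ and $n$, and $C=\prod_{j=1}^k\alpha_j^{it_j}$.
\end{alphatheorem}

Throughout the paper we put
\[
	B(n)=(B_0(n),\dots,B_k(n))=(n,\ip{\alpha_1n+\beta_1},\dots,\ip{\alpha_kn+\beta_k}).
\]

\begin{corollary}\label{cor:KP}
	Let $\alpha_j,\beta_j$ be as in Theorem \ref{thm:rigid}. Let $E\subset\NN$ be a set of logarithmic density $1$ on which all coordinates of $B(n)$ are positive.
	\begin{enumerate}
	\item[(i)] The vectors $B(n)$, $n\in E$, generate the multiplicative group $\QQ_{>0}^{k+1}$. In particular, for every irrational $\alpha>0$ the non-zero ratios $\ip{\alpha n}/n$ generate $\QQ_{>0}$.
	\item[(ii)] If $g_0,\dots,g_k\colon\NN\to\RR$ are completely additive and $\sum_jg_j(B_j(n))$ has a finite limit along $E$, then each $g_j$ is a constant multiple of $\log$.
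	\end{enumerate}
\end{corollary}
\begin{proof}
	(i) Every proper subgroup of an abelian group lies in the kernel of a non-trivial character. So consider a character $(f_0,\dots,f_k)$ of $\QQ_{>0}^{k+1}$ which is trivial on $B(E)$. By Theorem \ref{thm:rigid}, $f_j(n)=n^{it_j}$ with $\sum_jt_j=0$ and $\prod_{j\ge1}\alpha_j^{it_j}=1$. Thus for $n\in E$ the number
	\[
		\sum_{j=1}^kt_j\log\frac{B_j(n)}{\alpha_jn}=\frac1n\sum_{j=1}^k\frac{t_j}{\alpha_j}\bigl(\beta_j-\{\alpha_jn+\beta_j\}\bigr)+O(n^{-2})
	\]
	lies in $2\pi\ZZ$, and so it is zero when $n$ is large. By Weyl's theorem, every point of $[0,1]^k$ is a limit point of $(\{\alpha_jn+\beta_j\})_{j=1}^k$ along $E$. Hence $\sum_{j\ge1}t_j(\beta_j-\theta_j)/\alpha_j=0$ for all $\theta\in[0,1]^k$, and all $t_j$ vanish.

	(ii) Put $g(n)=g_j(n)-g_j(2)\log n/\log2$. For each $s\in\RR$, Theorem \ref{thm:rigid} applied to $e^{isg_0},\dots,e^{isg_k}$ gives $t\in\RR$ with $e^{isg(n)}=n^{it}$ for all $n$. Since $g(2)=0$, we have $t\in(2\pi/\log2)\ZZ$. So for fixed $n$ the map $s\mapsto e^{isg(n)}$ has countable range, which forces $g(n)=0$.
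\end{proof}

\begin{remark}
	All three theorems come from multiplying the points $B(n)$ by a large prime $p$. These points lie in a thin tube around a line. Their multiples form a sparse subset of a tube that is $p$ times wider, and we show that for most $p$ this subset is a fair sample of the lattice points in the wide tube. The tool for this is Tao's entropy decrement argument \cite{Tao}, applied to a lattice of higher rank. Theorem \ref{thm:odd} then follows the strategy of \cite{TT-odd}, where one dilation is compared with two by means of the Gowers uniformity of the primes. In Theorem \ref{thm:even}, the idea that a nearly maximal correlation forces locally polynomial behaviour is due to Ter\"av\"ainen \cite{Ter}, who treated integer linear forms. Dilation of Beatty sequences by a fixed integer was already used in \cite{TW}.
\end{remark}

\subsection{Open problems}
The conjecture of Ter\"av\"ainen and Walker remains open for even $k\ge4$. For the slopes $(\sqrt2,\sqrt2+1,\sqrt3,\sqrt3+1)$, our argument leads to an average of $\lambda$ over additive quadruples in four short intervals. Showing that it vanishes seems to require local Fourier uniformity of $\lambda$ in intervals much shorter than those reached in \cite{Pil}. We also do not know if Corollary \ref{cor:KP} survives when $1,\alpha_1,\dots,\alpha_k$ are only assumed to have pairwise irrational ratios. For instance, do the vectors $(n,\ip{\varphi n},\ip{\varphi^2n})$ generate $\QQ_{>0}^3$?

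\subsection{Notation}
We write $\NN=\{1,2,\dots\}$ and $\{x\}=x-\ip{x}$. The letter $p$ always denotes a prime. Multiplicative functions are given the value $1$ at non-positive integers, which affects none of the statements above. We put $d=k+1$ and index the coordinates of $\RR^d$ by $0,\dots,k$. For $F\colon\ZZ^d\to S^1$ and $e\in\ZZ^d$ we write $\Delta_eF(m)=F(m+e)\overline{F(m)}$. Implicit constants may depend on $k$ and on the $\alpha_j$ and $\beta_j$.

\section{Background}

\subsection{Logarithmic means}
Choose sequences $2\le\omega_\nu\le X_\nu$ with $\omega_\nu\to\infty$, and a non-principal ultrafilter $\mathcal U$ on $\NN$. For bounded measurable $\Psi\colon\RR\to\CC$ put
\[
	\EE_x\Psi(x)=\lim_{\nu\to\mathcal U}\frac{1}{\log\omega_\nu}\int_{X_\nu/\omega_\nu}^{X_\nu}\Psi(x)\,\frac{dx}{x}.
\]
We call any such functional a \emph{logarithmic mean}. A change of variables gives
\begin{equation}\label{eq:invariance}
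	\EE_x\Psi(ux+v)=\EE_x\Psi(x)\qquad(u>0,\ v\in\RR).
\end{equation}
Integration by parts shows that $\EE_x\Psi(x)=\lim_{T\to\infty}\frac1T\int_0^T\Psi(x)\,dx$ whenever the latter limit exists. For a bounded sequence $\psi$, every limit point of $\frac1{\log X}\sum_{n\le X}\psi(n)/n$ equals $\EE_x\psi(\ip x)$ for some logarithmic mean with $\omega_\nu=X_\nu$.

A measurable function $Z$ on $\RR$ with finitely many values will be treated as a random variable, taking the value $z$ with probability $\EE_x1_{Z(x)=z}$. Any finite family of such functions has a genuine joint distribution, so the usual rules for the Shannon entropy $\HH$ and the mutual information $\II$ apply.

\subsection{Lattice points near a line}
Put $a=(1,\alpha_1,\dots,\alpha_k)$. Let $V$ be the smallest subspace of $\RR^d$ that is defined over $\QQ$ and contains $a$. Let $r=\dim V$ and $\Gamma=V\cap\ZZ^d$, and normalise Lebesgue measure on $V$ so that $\Gamma$ has covolume $1$. Since $a_j\ne0$, the $j$-th coordinate maps $\Gamma$ onto $\rho_j\ZZ$ for some $\rho_j\in\NN$.

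Fix a basis $b_1,\dots,b_r$ of $\Gamma$, write $a=\sum_i\gamma_ib_i$, and define
\[
	N(x)=\sum_{i=1}^r\ip{\gamma_ix}b_i\in\Gamma,\qquad\text{so that}\qquad N(x)=xa+O(1).
\]
By minimality of $V$, the numbers $\gamma_i$ are linearly independent over $\QQ$. By Weyl's theorem, the line $x\mapsto xa$ is therefore equidistributed in $V/Q\Gamma$ for every $Q\in\NN$. Hence $N(x)$ is uniformly distributed in $\Gamma/Q\Gamma$, and the random variables
\[
	Y_p(x)=N(x)\bmod p\Gamma
\]
are uniformly distributed and jointly independent.

A \emph{test function} is a bounded, compactly supported, Riemann integrable function $\phi\colon V\to\RR$. For such $\phi$, equidistribution gives
\begin{equation}\label{eq:weyl}
	\EE_x\sum_{m\in\Gamma}\phi(m-xa)=\int_V\phi.
\end{equation}
We write $\phi_t(v)=t^{-r}\phi(v/t)$, so that $\norm{\phi_t}_1=\norm{\phi}_1$. Riemann integrability implies that as $t\to\infty$,
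\begin{equation}\label{eq:riemann}
	\sum_{h\in\Gamma}\phi_t(h)\to\int_V\phi\qquad\text{and}\qquad\sum_{h\in\Gamma}|\phi_t(h+v)-\phi_t(h)|\to0,
\end{equation}
uniformly for $v$ in any bounded subset of $V$.

Given completely multiplicative $f_0,\dots,f_k\colon\NN\to S^1$, put
\[
	F(m)=\prod_{j=0}^kf_j(m_j)\quad(m\in\ZZ^d),\qquad G(t)=\prod_{j=0}^kf_j(t)\quad(t\in\NN).
\]
Then $F(tm)=G(t)F(m)$ for $m\in\NN^d$. Fix a logarithmic mean. For $c\in\ZZ^d$ and a test function $\phi$ define
\[
	S(c,\phi)=\EE_x\sum_{m\in\Gamma}\phi(m-xa)F(m+c).
\]
By \eqref{eq:weyl} we have
\begin{equation}\label{eq:L1}
	|S(c,\phi)|\le\norm{\phi}_1.
\end{equation}
The shift $c$ is needed because for rationally dependent slopes the points $B(n)$ need not lie in $V$.

\begin{lemma}\label{lem:decomp}
	There are a finite set $\mathcal C\subset\ZZ^d$ and bounded convex sets $U_c\subset V$ $(c\in\mathcal C)$ such that $\sum_{c\in\mathcal C}\vol(U_c)=1$ and
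	\[
		\EE_xF(B(\ip x))=\sum_{c\in\mathcal C}S(c,1_{U_c}).
	\]
\end{lemma}
\begin{proof}
	Let $\Omega$ be the set of $v\in\RR^d$ with $-1<v_0\le0$ and $\beta_j-1<v_j-\alpha_jv_0\le\beta_j$ for $1\le j\le k$. A point $m\in\ZZ^d$ satisfies $m-xa\in\Omega$ if and only if $m=B(\ip x)$. The group $\ZZ^d/\Gamma$ embeds discretely in $\RR^d/V$, so only finitely many cosets $c+\Gamma$ have $(c+V)\cap\Omega\ne\emptyset$. Let $\mathcal C$ be a set of representatives of these cosets and let $U_c=V\cap(\Omega-c)$. Splitting the sum $\sum_{m\in\ZZ^d}1_\Omega(m-xa)F(m)$ into cosets gives the formula. Its special case $F=1$, together with \eqref{eq:weyl}, gives $\sum_c\vol(U_c)=1$.
\end{proof}

\subsection{Multiplicative functions and primes}
We use three known results. The first is the two-point logarithmic Chowla conjecture.

\begin{theorem}[{\cite[Thm.\ 1.2]{Tao}}]\label{thm:tao}
	Let $\rho\in\NN$ and let $b\ne b'$ be integers. Then $\EE_x\lambda(\rho\ip x+b)\lambda(\rho\ip x+b')=0$ for every logarithmic mean.
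\end{theorem}

The second is Klurman's solution of a conjecture of K\'atai, in its logarithmic form.

\begin{theorem}[\cite{Klu}; see also \cite{DKP}]\label{thm:klurman}
	Let $f\colon\NN\to S^1$ be completely multiplicative and suppose that $\sum_{n\le X}|f(n+1)-f(n)|/n=o(\log X)$. Then there is $t\in\RR$ such that $f(n)=n^{it}$ for all $n$.
\end{theorem}

The third concerns the von Mangoldt function $\Lambda$. For $z\ge2$ let $\Lambda_z(n)=\prod_{p<z}(1-1/p)^{-1}$ if $n$ has no prime factor less than $z$, and $\Lambda_z(n)=0$ otherwise. For real $P\ge1$ choose a prime $M=M(P)$ with $2^{d+2}P<M\le2^{d+3}P$. We regard a real sequence $w$ supported on $(P,2P]$ as a function on $\ZZ/M\ZZ$, and we let $\norm{w}_{U^d}$ be its Gowers norm in this group.

\begin{theorem}[{Corollary of \cite[Thm.\ 1.4]{TT-gowers}}]\label{thm:gowers}
	For each $d\ge2$ we have
	\[
		\lim_{z\to\infty}\limsup_{P\to\infty}\norm{(\Lambda-\Lambda_z)1_{(P,2P]}}_{U^d}=0.
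	\]
\end{theorem}

This qualitative statement goes back to Green, Tao and Ziegler \cite{GT-linear,GT-mobius,GTZ}. We will combine it with the following standard consequence of the Cauchy--Schwarz inequality. If $M\nmid s$, and if for each $j$ the function $\chi_j\colon(\ZZ/M\ZZ)^d\to\CC$ is bounded by $1$ and does not depend on the $j$-th coordinate, then for every $t$ we have
\begin{equation}\label{eq:GCS}
	\Bigl|\frac1{M^d}\sum_{h\in(\ZZ/M\ZZ)^d}w\bigl(t+s(h_0+\dots+h_k)\bigr)\prod_{j=0}^k\chi_j(h)\Bigr|\le\norm{w}_{U^d}.
\end{equation}

\section{Equidistribution}

We first show that for most primes $p$, the residue $Y_p(x)$ stays nearly uniform after one conditions on $O(p)$ values of a fixed function near $x$. The proof adapts the entropy decrement argument of \cite{Tao,TT-odd}. A version over $\ZZ$ which, like ours, treats one prime at a time through Pinsker's inequality appears in \cite{UM}.

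\begin{lemma}\label{lem:entropy}
	Let $Z$ be a measurable function on $\RR$ with finitely many values, let $K\in\NN$, and put $W_i(x)=(Z(x+n))_{-K2^i\le n<K2^i}$ for $i\ge0$. For $2^i<p\le2^{i+1}$, let $\tau_p$ be the total variation distance between the law of $(W_i,Y_p)$ and the product of the laws of $W_i$ and $Y_p$. Then $\sum_p\tau_p^2/p<\infty$.
\end{lemma}
\begin{proof}
	Put $\mathbf Y_i=(Y_p)_{p\le2^i}$ and $u_i=2^{-i}\HH(W_i\mid\mathbf Y_i)$. For fixed $T$, the difference $N(x+T)-N(x)$ takes at most $2^r$ values. Hence $\HH(\mathbf Y_{i+1}(x+T)\mid\mathbf Y_{i+1}(x))\le r\log2$, and \eqref{eq:invariance} gives
	\[
		\HH\bigl(W_i(x+T)\mid\mathbf Y_{i+1}(x)\bigr)\le\HH(W_i\mid\mathbf Y_{i+1})+r\log2.
	\]
	The word $W_{i+1}(x)$ is the concatenation of $W_i(x-K2^i)$ and $W_i(x+K2^i)$, so
	\[
		u_{i+1}\le2^{-i}\bigl(\HH(W_i\mid\mathbf Y_{i+1})+r\log2\bigr).
	\]
	Since $Y_p$ is independent of $(Y_{p'})_{p'<p}$, we have $\II(W_i;Y_p\mid(Y_{p'})_{p'<p})\ge\II(W_i;Y_p)$. By the chain rule,
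	\[
		\HH(W_i\mid\mathbf Y_{i+1})\le\HH(W_i\mid\mathbf Y_i)-\sum_{2^i<p\le2^{i+1}}\II(W_i;Y_p).
	\]
	Pinsker's inequality states that $2\tau_p^2\le\II(W_i;Y_p)$. Combining these bounds, we get
	\[
		\sum_{2^i<p\le2^{i+1}}\frac{2\tau_p^2}{p}\le u_i-u_{i+1}+2^{-i}r\log2.
	\]
	As $0\le u_i<\infty$, summing over $i$ finishes the proof.
\end{proof}

The next proposition is the main tool of the paper.

\begin{proposition}\label{prop:dilation}
	Let $c\in\ZZ^d$, let $\phi$ be a test function and let $\varepsilon>0$. Then the primes $p$ with
	\[
		|S(pc,\phi_p)-G(p)S(c,\phi)|>\varepsilon
	\]
	have a convergent sum of reciprocals.
\end{proposition}
\begin{proof}
	By \eqref{eq:L1} we may assume that $\phi$ is Lipschitz. Implicit constants may depend on $\phi$. Let $\delta>0$, choose $\tilde f_j\colon\ZZ\to S^1$ with finitely many values and $|\tilde f_j-f_j|\le\delta$, and put $\tilde F(m)=\prod_j\tilde f_j(m_j)$.

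	Let $D$ be a bound for the absolute values of the coordinates of $N(x+1)-N(x)$. Let $Z(x)$ consist of the vector $N(x+1)-N(x)$ and the values $\tilde f_j(N_j(x)+n)$ for $0\le j\le k$ and $|n|\le D$. In the notation of Lemma \ref{lem:entropy}, $W_i(x)$ then determines $\tilde f_j(N_j(x)+n)$ for all $|n|\le a_jK2^i-O(1)$. Hence, if $K$ is large in terms of $c$ and $\phi$, then for $2^i<p\le2^{i+1}$ there is a function $R_p$ such that
	\[
		R_p(W_i(x),y)=\sum_{\substack{h\in\Gamma\\h\equiv-y\bmod p\Gamma}}\phi(h/p)\,\tilde F(N(x)+h+pc)
	\]
	for all $x\in\RR$ and $y\in\Gamma/p\Gamma$. The sum has $O(1)$ non-zero terms, so $|R_p|\ll1$.

	When $x$ is large, every $m$ contributing to $S(c,\phi)$ has $m+c\in\NN^d$, and so $G(p)F(m+c)=F(pm+pc)$. Replacing $x$ with $x/p$ by means of \eqref{eq:invariance}, we obtain
	\[
		G(p)S(c,\phi)=\EE_x\sum_{m\in p\Gamma}\phi\Bigl(\frac{m-xa}{p}\Bigr)F(m+pc).
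	\]
	Write $m=N(x)+h$. Then $\phi((m-xa)/p)=\phi(h/p)+O(1/p)$, and therefore
	\begin{equation}\label{eq:sparse}
		G(p)S(c,\phi)=\EE_xR_p(W_i(x),Y_p(x))+O(\delta+1/p).
	\end{equation}
	The same substitution in the definition of $S(pc,\phi_p)$ gives
	\begin{equation}\label{eq:full}
		S(pc,\phi_p)=\EE_x\frac1{p^r}\sum_{y\in\Gamma/p\Gamma}R_p(W_i(x),y)+O(\delta+1/p).
	\end{equation}
	Since $Y_p$ is uniform, the main terms in \eqref{eq:sparse} and \eqref{eq:full} differ by $O(\tau_p)$. Take $\delta$ small in terms of $\varepsilon$. Then all but finitely many of the primes in question have $\tau_p\gg\varepsilon$, and Lemma \ref{lem:entropy} applies.
\end{proof}

We also need to compare dilations by primes with dilations by other integers. It matters that the following bound is uniform in $q$.

\begin{lemma}\label{lem:vN}
	Let $c\in\ZZ^d$, let $\phi$ be a Lipschitz test function, and put $\sigma(t)=S(tc,\phi_t)$ for $t\in\NN$. Let $s=\rho_0\cdots\rho_k$, $0<\delta\le1/(2sd)$ and $P\ge1/\delta$. Then for all $q\in\NN$ and all $w\colon\ZZ\to\RR$ supported on $(P,2P]$ we have
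	\[
		\Bigl|\frac1P\sum_tw(t)\sigma(qt)\Bigr|\ll_{c,\phi}\frac{\delta}{P}\sum_t|w(t)|+\delta^{-d}\norm{w}_{U^d}.
	\]
\end{lemma}
\begin{proof}
	For each $j$ choose $e^{(j)}\in\Gamma$ such that the $j$-th coordinate of $e^{(j)}+sc$ is zero. Put $H=\ip{\delta P}$, and for $h\in\{1,\dots,H\}^d$ let
	\[
		u(h)=q\sum_{j=0}^kh_je^{(j)},\qquad v(h)=s\sum_{j=0}^kh_j.
	\]
	Thus $|u(h)|\ll\delta qP$ and $0<v(h)\le sd\delta P\le P/2$. Fix $x$ and put $\kappa(m,t)=\phi_{qt}(m-xa)$. It suffices to bound, uniformly in $x$, the sum
	\[
		\Sigma=\frac1P\sum_t\sum_{m\in\Gamma}w(t)\kappa(m,t)F(m+qtc).
	\]

	Let $P<t\le2P$. The numbers $\kappa(m,t)$ and $\kappa(m-u(h),t-v(h))$ vanish for all but $O((qP)^r)$ points $m$. Since $\phi$ is Lipschitz, they differ by $O(\delta(qP)^{-r})$. We replace the former with the latter in $\Sigma$, shift $m$ and $t$, and average over $h$. Up to an error $O(\delta P^{-1}\sum_t|w(t)|)$, this turns $\Sigma$ into
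	\[
		\frac1P\sum_{P/2<t\le2P}\sum_{m\in\Gamma}\kappa(m,t)\cdot\frac1{H^d}\sum_hw(t+v(h))\,F\Bigl(m+qtc+q\sum_{j=0}^kh_j(e^{(j)}+sc)\Bigr).
	\]
	The $j$-th coordinate of the argument of $F$ does not depend on $h_j$. Hence the value of $F$ is a product $\prod_j\chi_j(h)$ as in \eqref{eq:GCS}. Since $d\ge2$, the condition $1\le h_i\le H$ can be absorbed into a factor $\chi_j$ with $j\ne i$. Moreover $s<M$ and $0<t+v(h)<M$. By \eqref{eq:GCS}, the average over $h$ is at most $(M/H)^d\norm{w}_{U^d}\ll\delta^{-d}\norm{w}_{U^d}$ in absolute value. It remains to note that $\sum_m|\kappa(m,t)|\ll1$.
\end{proof}

\section{Proofs of the Main Theorems}

\subsection{Correlations of odd order}
\begin{proof}[Proof of Theorem \ref{thm:odd}]
	Take $f_0=1$ and $f_1=\dots=f_k=\lambda$, so that $G(p)=-1$ for all $p$. Fix a logarithmic mean. By Lemma \ref{lem:decomp} and \eqref{eq:L1}, it is enough to show that $S(c,\phi)=0$ for all $c\in\ZZ^d$ and all Lipschitz test functions $\phi$ with $\norm{\phi}_1\le1$. Put $\sigma(t)=S(tc,\phi_t)$, so that $|\sigma|\le1$. Proposition \ref{prop:dilation}, applied to $qc$ and $\phi_q$, shows that
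	\begin{equation}\label{eq:flip}
		\sum_{p\,:\,|\sigma(qp)+\sigma(q)|>\varepsilon}\frac1p<\infty\qquad\text{for all }q\in\NN\text{ and }\varepsilon>0.
	\end{equation}

	For a bounded measurable function $A$ on $(0,\infty)$ put
	\[
		\langle A\rangle=\lim_{T\to\mathcal U}\frac1{\log\log T}\int_3^TA(P)\,\frac{dP}{P\log P}.
	\]
	This average does not change if $A(P)$ is replaced with $A(P/q)+o(1)$ for a fixed $q$. Define
	\[
		\Pi_q(P)=\frac1P\sum_{P<t\le2P}\Lambda(t)\sigma(qt),\qquad A_q(P)=\frac1P\sum_{P<t\le2P}\Lambda_z(t)\sigma(qt),
	\]
	where $z$ is chosen below. A single prime $p$ contributes $O(1/p)$ to the integral defining $\langle\Pi_q\rangle$. The exceptional primes in \eqref{eq:flip} are therefore negligible, and the prime number theorem gives $\langle\Pi_q\rangle=-\sigma(q)$.

	Let $\varepsilon>0$. Apply Lemma \ref{lem:vN} to $w=(\Lambda-\Lambda_z)1_{(P,2P]}$, which satisfies $\sum_t|w(t)|\le3P$ for large $P$. We first take $\delta$ small and then, using Theorem \ref{thm:gowers}, take $z$ large. In this way we find a single $z$ such that $\limsup_{P\to\infty}|A_q(P)-\Pi_q(P)|\le\varepsilon$ for every $q$. Hence
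	\begin{equation}\label{eq:Aq}
		|\langle A_q\rangle+\sigma(q)|\le\varepsilon\qquad\text{for all }q\in\NN.
	\end{equation}

	By \eqref{eq:flip} with $q=1$, there is a finite set $\mathcal Q$ of primes larger than $z$ such that
	\begin{equation}\label{eq:Q}
		|\sigma(q)+\sigma(1)|\le\varepsilon\quad(q\in\mathcal Q),\qquad L:=\sum_{q\in\mathcal Q}\frac1q\ge\varepsilon^{-2}.
	\end{equation}
	Let $\omega_{\mathcal Q}(t)$ be the number of elements of $\mathcal Q$ dividing $t$. The periodic sequence $\Lambda_z$ has mean $1$. By the Chinese remainder theorem, the periodic sequence $\Lambda_z(t)(\omega_{\mathcal Q}(t)/L-1)^2$ has mean $L^{-2}\sum_{q\in\mathcal Q}q^{-1}(1-q^{-1})\le\varepsilon^2$. By the Cauchy--Schwarz inequality, inserting the weight $\omega_{\mathcal Q}(t)/L$ changes $A_1(P)$ by at most $\varepsilon+o(1)$. Since $\Lambda_z(qt)=\Lambda_z(t)$ for $q\in\mathcal Q$, this means that
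	\[
		\Bigl|A_1(P)-\frac1L\sum_{q\in\mathcal Q}\frac{A_q(P/q)}{q}\Bigr|\le\varepsilon+o(1)\qquad(P\to\infty).
	\]
	Averaging over $P$ and using \eqref{eq:Aq} and \eqref{eq:Q}, we conclude that
	\[
		-\sigma(1)=\langle A_1\rangle+O(\varepsilon)=-\frac1L\sum_{q\in\mathcal Q}\frac{\sigma(q)}{q}+O(\varepsilon)=\sigma(1)+O(\varepsilon),
	\]
	with absolute implicit constants. Thus $S(c,\phi)=\sigma(1)=0$.
\end{proof}

\subsection{Nearly maximal correlations}
If $F$ is nearly constant on the points $B(n)$, then by Proposition \ref{prop:dilation} it is nearly constant on a wide tube. There we have room to take differences in any direction from $\Gamma$.

\begin{lemma}\label{lem:diff}
	Suppose that $|\EE_xF(B(\ip x))|\ge1-\eta$ for some $\eta\ge0$. Let $\ell\ge1$ and $e^{(1)},\dots,e^{(\ell)}\in\Gamma$. Suppose that for some index $j$ and some $g\colon\ZZ\to S^1$ we have
	\[
		\Delta_{e^{(1)}}\cdots\Delta_{e^{(\ell)}}F(m)=g(m_j)\qquad(m\in\ZZ^d).
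	\]
	Then there is $b\in\ZZ$ such that $\EE_x|g(\rho_j\ip x+b)-1|^2\le2\cdot4^\ell\eta$.
\end{lemma}
\begin{proof}
	By Lemma \ref{lem:decomp} and \eqref{eq:L1}, there is $c\in\mathcal C$ with $\vol(U_c)>0$ such that $|S(c,\phi)|\ge1-\eta$, where $\phi=1_{U_c}/\vol(U_c)$. By Proposition \ref{prop:dilation}, along some sequence of primes $p\to\infty$ there are $\zeta_p\in S^1$ with
	\[
		\re\bigl(\overline{\zeta_p}\,S(pc,\phi_p)\bigr)\ge1-\eta-o(1).
	\]
	Passing to a subsequence, we may assume that $pc_j\equiv b\bmod\rho_j$ for a fixed $b$.

	The lattice $\Gamma$ contains a vector with $j$-th coordinate $\rho_j$. Adding a bounded multiple of it to $N(x)$, we obtain a measurable map $N'\colon\RR\to\Gamma$ with $N'(x)=xa+O(1)$ and $N'_j(x)=\rho_j\ip{a_jx/\rho_j}$. By \eqref{eq:riemann}, for each fixed $e\in\Gamma$ we have
	\[
		S(pc,\phi_p)=\sum_{h\in\Gamma}\phi_p(h)\,\EE_xF(N'(x)+h+pc+e)+o(1).
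	\]
	The weights $\phi_p(h)$ are non-negative and have sum $1+o(1)$. Expanding the square, we get
	\begin{equation}\label{eq:const}
		\sum_{h\in\Gamma}\phi_p(h)\,\EE_x|F(N'(x)+h+pc+e)-\zeta_p|^2\le2\eta+o(1).
	\end{equation}

	Now $g(m_j)$ is a product of $2^\ell$ values $F(m+e)$, exactly half of them conjugated, where $e$ runs over the subset sums of $e^{(1)},\dots,e^{(\ell)}$. Hence $|g(m_j)-1|\le\sum_e|F(m+e)-\zeta_p|$. By \eqref{eq:const} and the Cauchy--Schwarz inequality,
	\[
		\sum_{h\in\Gamma}\phi_p(h)\,\EE_x|g(N'_j(x)+h_j+pc_j)-1|^2\le2\cdot4^\ell\eta+o(1).
	\]
	Since $h_j+pc_j\equiv b\bmod\rho_j$, it follows from \eqref{eq:invariance} that each mean on the left equals $\EE_x|g(\rho_j\ip x+b)-1|^2$. Letting $p\to\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:even}]
	Take $f_0=1$ and $f_1=\dots=f_k=\lambda$. Fix a logarithmic mean and write $|\EE_xF(B(\ip x))|=1-\eta$. We claim that
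	\begin{equation}\label{eq:eta}
		\eta\ge\frac1{k4^{k-1}}.
	\end{equation}

	Let $2\le j\le k$. The coordinates with indices $1$ and $j$ are not proportional on $V$, since the constant of proportionality would be rational and equal to $\alpha_1/\alpha_j$. Hence there is $e^{(j)}\in\Gamma$ with $e^{(j)}_j=0$ and $e^{(j)}_1\ne0$. Passing to multiples, we may assume that $e^{(j)}_1=s$ for all $j$, where $s$ is a positive multiple of $\rho_1$. Then
	\[
		\Delta_{e^{(2)}}\cdots\Delta_{e^{(k)}}F(m)=g(m_1),\qquad\text{where}\quad g(n)=\prod_{i=0}^{k-1}\lambda(n+is)^{\binom{k-1}{i}}.
	\]
	By Lemma \ref{lem:diff} there is $b$ such that, with $n=\rho_1\ip x+b$, the event $g(n)=-1$ has probability at most $4^{k-1}\eta/2$. By \eqref{eq:invariance}, the same holds for each of the events $g(n+is)=-1$, $i\in\ZZ$.

	Let $R$ be the least power of $2$ with $R\ge k-1$. In $\mathbb F_2[T]$ we have
	\[
		1+T^R=(1+T)^{k-1}(1+T)^{R-k+1},
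	\]
	and the last factor has degree less than $k$. Consequently, $\lambda(n)\lambda(n+Rs)$ is a product of at most $k$ of the values $g(n+is)$. It is therefore equal to $-1$ with probability at most $k4^{k-1}\eta/2$. By Theorem \ref{thm:tao} this probability is $1/2$. This proves \eqref{eq:eta}, and with it the first assertion of the theorem.

	Suppose now that $F(B(n))$ takes one of the values $\pm1$ on a set $E$ of lower natural density zero. Choose $X_\nu\to\infty$ with $|E\cap[1,X_\nu]|=o(X_\nu)$, and let $\omega_\nu\to\infty$ so slowly that $\omega_\nu\le X_\nu$ and $\omega_\nu|E\cap[1,X_\nu]|=o(X_\nu)$. For the corresponding logarithmic mean we have $\EE_x1_E(\ip x)=0$. Then $\eta=0$, contradicting \eqref{eq:eta}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
	Here $V=\RR^d$, $\Gamma=\ZZ^d$ and $\rho_j=1$ for all $j$. The hypothesis implies that $|C|=1$ and that $\EE_xF(B(\ip x))=C$ for every logarithmic mean with $\omega_\nu=X_\nu$. Apply Lemma \ref{lem:diff} with $\eta=0$, $\ell=1$ and $e^{(1)}$ equal to the $j$-th standard basis vector, so that $g(n)=f_j(n+1)\overline{f_j(n)}$. We obtain
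	\[
		\EE_x|f_j(\ip x+1)-f_j(\ip x)|^2=0.
	\]
	As this holds for all such means, $\sum_{n\le X}|f_j(n+1)-f_j(n)|/n=o(\log X)$. By Theorem \ref{thm:klurman}, $f_j(n)=n^{it_j}$ for some $t_j\in\RR$.

	With $t=t_0+\dots+t_k$ we now have $F(B(n))=n^{it}\prod_{j=1}^k\alpha_j^{it_j}+o(1)$. If $t\ne0$, this sequence has logarithmic average $0$, whereas $|C|=1$. Hence $t=0$ and $C=\prod_{j=1}^k\alpha_j^{it_j}$.
\end{proof}

\end{document}
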